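\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\mult}{mult}
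\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Uniform Nilpotency of the Fundamental Groups of Special Quasi-Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that the fundamental group of a smooth special complex
quasi-projective variety of dimension $n$ contains a nilpotent subgroup
whose index is bounded in terms of $n$ alone. This subgroup is generated
by $2n$ elements and has class at most $\lfloor n/2\rfloor+1$. Both
numbers are optimal for every $n$. Jiang and Li obtained a subgroup of
class at most two with no bound on its index; our results show that this
index can be bounded by the dimension exactly when $n\le3$. The upper
bounds come from a uniform Jordan theorem for finite groups of birational
automorphisms of weakly special varieties. The examples are built by
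splitting Brauer classes with genus one fibrations that have no multiple
fibers.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $X$ be the complement of a simple normal crossing divisor $D$ in a
smooth connected complex projective variety $\overline X$.
Campana~\cite{campana2004,campana2011} calls $X$ \emph{special} if there
is no $k\ge1$ for which $\Omega^k_{\overline X}(\log D)$ contains a line
bundle of Iitaka dimension $k$. Jiang and Li~\cite[Theorem~1.1]{jiangli}
proved that $\pi_1(X)$ then has a nilpotent subgroup of finite index and
of class at most two. We make the index depend only on the dimension, and
we determine the nilpotency class that this requires.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item There is a constant $J(n)$ such that, for every smooth connected
special complex quasi-projective variety $X$ of dimension $n$, the group
$\pi_1(X)$ has a nilpotent subgroup $N$ with
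\[
 [\pi_1(X):N]\le J(n),\qquad
 \operatorname{class}(N)\le\lfloor n/2\rfloor+1 .
\]
Moreover $N$ is generated by $2n$ elements, and $[N,[N,N]]$ is finite.
\item For every prime $p>n$ there is such a variety $X$ for which no
subgroup of $\pi_1(X)$ of index less than $p$ is nilpotent of class at
most $\lfloor n/2\rfloor$.
\end{enumerate}
\end{theorem}

Abelian varieties show that the number of generators is also optimal. We
do not compute $J(n)$.

Part (i) rests on a statement about finite groups. A smooth projective
variety is \emph{weakly special} if none of its connected finite \'etale
covers has a dominant rational map to a positive-dimensional variety of
general type.

\begin{theorem}\label{thm:finite}
For every $n$ there is a constant $J(n)$ with the following property. If
$Y$ is a weakly special smooth complex projective variety of dimension
$n$, then every finite subgroup of $\Bir(Y)$ has a nilpotent subgroup of
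index at most $J(n)$ that is generated by $2n$ elements. Its class is at
most $\lfloor n/2\rfloor+1$, and at most $\lceil n/2\rceil$ if $Y$ is not
uniruled.
\end{theorem}

\medskip\noindent\textbf{Previous work.}
Virtual abelianity for special compact K\"ahler manifolds was conjectured
in~\cite{campana2004} and proved by OpenAI~\cite{openaiabelian}. For open
varieties, the linear quotients of $\pi_1$ were treated by
Cadorel--Deng--Yamanoi~\cite{cdy} and
Cao--Deng--Hacon--P\u aun~\cite{cdhp}, and the whole group
in~\cite{jiangli}. These theorems do not bound the index. The conclusion
of~\cite{jiangli} is also available for quasi-K\"ahler manifolds, which
we do not consider. We use~\cite{jiangli} only to pass from
Theorem~\ref{thm:finite} to Theorem~\ref{thm:main}(i). For log
Calabi--Yau surfaces a bounded index was found by
Gachet--Liu--Moraga~\cite{glm}. The Riemannian model for our statement is
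the theorem of Kapovitch--Wilking~\cite{kw}.

For rationally connected $Y$, Prokhorov--Shramov~\cite{ps} and
Birkar~\cite{birkar} give an abelian subgroup of index bounded by the
dimension. For arbitrary $Y$, Guld~\cite{guld} gives a subgroup of class
at most two whose index depends on $Y$.

Three of our arguments develop ideas from elsewhere. Bounding a group
that acts on a Calabi--Yau variety by the Seshadri constant of a diagonal
quotient, using a determinant that vanishes along diagonals, is an idea
from OpenAI's work on canonical indices~\cite{openaiiitaka}; see
also~\cite{indices}. Our torsion bound follows the strategy by which
Looper--Yap~\cite{looperyap}, building on Hindry--Silverman~\cite{hs},
proved the geometric torsion conjecture over curves; see
also~\cite{gaogu}. We need it over bases of higher dimension that are not
known to be covered by curves of bounded gonality. Finally,
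Antieau--Auel~\cite{aa} split cyclic Brauer classes by genus one curves
in the presence of a level structure. We need such a splitting without
multiple fibers. We prove the three statements in the forms that we use.

\medskip\noindent\textbf{Sketch of proof.}\par

\smallskip\noindent\emph{A minimal fibration.}
Let a finite group $G$ act on $Y$. The classification of finite simple
groups reduces Theorem~\ref{thm:finite} to solvable $G$. If $Y$ is not
uniruled, we take an equivariant fibration $Y\dashrightarrow B$ with the
smallest possible positive-dimensional fibers that are not of general
type. The fiber is then birational to a Calabi--Yau variety of
irregularity zero or to an abelian variety. Let $G_F$ be the subgroup
acting trivially on $B$.

\smallskip\noindent\emph{Bounding the kernel.}
For a Calabi--Yau fiber $F$, a large group $H\le G_F$ with small
conjugacy classes would produce a fibration of $(F\times F)/H$ by
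subvarieties of small degree. This is incompatible with irregularity
zero (Proposition~\ref{prop:cy}). For an abelian fiber without constant
part, $G_F$ is bounded by a uniform torsion theorem
(Theorem~\ref{thm:torsion}). A constant part splits off on an \'etale
cover. In all three cases the dimension drops and the class does not
grow.

\smallskip\noindent\emph{The class.}
If $Y$ is uniruled, its maximal rationally connected fibration contributes
one central extension, up to bounded index (Proposition~\ref{prop:rc}),
and its base is not uniruled. So the class grows by at most one for every
two dimensions. To attain this rate, we lift a finite quotient of
$\pi_1(X)$ through a central extension in two steps. A genus one
fibration kills the image of the obstruction in the Brauer group, and a
$\CC^*$-bundle kills what remains.

\medskip\noindent\textbf{Conventions.}
A \emph{rational fibration} is a dominant rational map with geometrically
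irreducible generic fiber. The algebraic closure of a complex function
field is isomorphic to $\CC$, so results on complex varieties apply to
geometric generic fibers. \emph{Bounded} means bounded in terms of the
dimensions and of the other numerical parameters in the statement at
hand. By~\cite{bdpp} and~\cite[Theorem~11.1]{openaiabundance}, a
projective variety that is not uniruled has a good minimal model. In
particular it has $\kappa\ge0$, and if $\kappa=0$ it is birational to a
$\QQ$-factorial terminal variety with $K\sim_\QQ0$.

\section{Finite groups acting on Calabi--Yau fibers}\label{sec:cy}

We call a normal projective variety \emph{Calabi--Yau} if it has canonical
singularities and $K\sim_\QQ0$. This section bounds the order of a group
with small conjugacy classes acting on such a variety of irregularity
zero, unless the polarization singles out a fibration whose fibers are
not of general type.

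\subsection{Gaps between successive minima}

\begin{definition}
Let $L$ be an ample $\QQ$-divisor on a normal projective variety $V$ of
dimension $d$. Fix a countable algebraically closed field of definition
$k_0$, and call a point \emph{generic} if it lies on no proper subvariety
defined over $k_0$. For generic $x$ and $t\ge0$, let $B_x(t)$ be the
intersection of the supports of all effective $D\sim_\QQ L$ with
$\mult_xD>t$. The \emph{successive minima} $\eps_i=\eps_i(V,L)$ of
Ambro--Ito are defined by
\[
 \operatorname{codim}_xB_x(t)\ge i\iff t<\eps_i\qquad(1\le i\le d).
\]
\end{definition}

They do not depend on $x$, because all generic points are conjugate under
$\Aut(\CC/k_0)$. By~\cite{ambroito}, $\eps_1$ is the supremum of
$\mult_xD$, the number $\eps_d$ is the Seshadri constant at $x$, and
\begin{equation}\label{eq:minkowski}
 \eps_1\cdots\eps_d\le L^d\le d!\,\eps_1\cdots\eps_d .
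\end{equation}

\begin{lemma}\label{lem:gap}
There is a constant $M=M(d)\ge4$ with the following property. Let a finite
group $H$ act faithfully on a Calabi--Yau $d$-fold $X$, and let $L$ be
ample on $V=X/H$. Suppose that $\eps_i\ge M\eps_{i+1}$ for some
$1\le i<d$, and put $h=d-i$. Then $V$ has a rational fibration whose very
general fiber $W$ has dimension $h$, and:
\begin{enumerate}
\item the fibration is preserved by every automorphism of the scheme $V$
that covers an automorphism of $\CC$ and preserves $L$;
\item $L^h\cdot W\le2^dd!\,\eps_{i+1}^h$;
\item the components of the inverse image of $W$ in $X$ are not of
general type.
\end{enumerate}
\end{lemma}

Under this hypothesis we say that $(V,L)$ has a \emph{gap} at $i$.

\begin{proof}
\emph{Differentiation.}
Put $t=\eps_{i+1}$. We claim that if $x,y$ are generic and
$y\in B_x(t)$, then
\begin{equation}\label{eq:differentiation}
 \mult_yD\ge\mult_xD-t\qquad\text{for every effective }D\sim_\QQ L .
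\end{equation}
The argument is that of~\cite{ekl}. The sections of $kL$ of order at
least $m$ at $x$ are spanned by sections $s(x,\cdot)$, where
$s\in\mathcal O(U)\otimes H^0(V,kL)$ is defined over $k_0$ and vanishes
to order $m$ along the diagonal, and $U\subset V$ is a smooth affine open
set. A derivative of $s$ in the first variable, of order less than
$m-kt$, vanishes to order greater than $kt$ on the diagonal. It therefore
vanishes at $(x,y)$. So $s(\cdot,y)$ has order at least $m-kt$ at $x$.
The closure of $(x,y)$ over $k_0$ dominates the second factor, so the
order of $s$ along it can be computed on a general fiber of the second
projection~\cite[Lemma~2.1]{ekl}. Hence $s$ has order at least $m-kt$ at
$(x,y)$, and \eqref{eq:differentiation} follows.

\emph{The fibration.}
Both $B_x(t)$ and $B_x(2t)$ have dimension $h$ at $x$. Let $W\ni x$ be an
$h$-dimensional component of $B_x(t)$. It is also a component of
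$B_x(2t)$. A very general $y\in W$ is generic in $V$, and
\eqref{eq:differentiation} gives $B_y(t)\subset B_x(2t)$. Near $y$ the
right side equals $W$, and the left side has dimension $h$. Thus $W$ is
the only component of $B_y(t)$ through $y$.

By conjugacy, $B_x(t)$ has a unique component $W_x$ through $x$ for every
generic $x$. We have just seen that $W_y=W_x$ for very general
$y\in W_x$. By uniqueness $W_x$ is defined over $k_0(x)$. So
$x\mapsto[W_x]$ is a rational map to the Chow variety, and its very
general fibers are the $W_x$. Their definition uses only $V$ and $L$,
which proves~(i).

\emph{The degree.}
Put $W=W_x$. For $j\le i$ choose a linear system
$\Lambda_j\subset|kL|$ whose members have multiplicity greater than
$3k\eps_j/4$ at $x$ and whose base locus is $B_x(3\eps_j/4)$. This locus
has codimension at least $j$ at $x$, so general members of
$\Lambda_1,\dots,\Lambda_i$ meet properly near $x$. By
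\eqref{eq:differentiation}, the members of $\Lambda_j$ have multiplicity
at least $k\eps_j/2$ along $W$. Intersect them one at a time, discarding
the components that miss $x$. As $L$ is ample, we obtain
$2^{-i}\eps_1\cdots\eps_i\,(L^h\cdot W)\le L^d$. Now (ii) follows from
\eqref{eq:minkowski}.

\emph{The canonical volume.}
Let $\widetilde W\subset X$ be a component over $W$. At its generic point
$X$ is smooth and $X\to V$ is \'etale. It is a component of the base
locus of the pullback of $\Lambda_i$. At that generic point the base
ideal has log canonical threshold at most $2i/(k\eps_i)$. Averaging many
general members gives an effective $\Theta\sim_\QQ cL$, with
$c\le2d/\eps_i$, such that $\widetilde W$ is a log canonical center of
$(X,\Theta)$. By subadjunction~\cite[Theorem~1.1]{fh}, the restriction of
$K_X+\Theta$ to the normalization of $\widetilde W$ is the sum of its
canonical class, an effective divisor, and the pushforward of a nef
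divisor from a birational model.

Let $H_W$ be the stabilizer of $\widetilde W$. It acts faithfully, with
quotient birational to $W$. A resolution $\widehat W$ of $\widetilde W$
therefore satisfies
\[
 \vol(K_{\widehat W})\le c^h\,|H_W|\,(L^h\cdot W)
 \le(2d/M)^h\,2^dd!\,|H_W| .
\]
For varieties of general type of dimension $h$, the ratio
$|\Bir|/\vol(K)$ is bounded~\cite[Theorem~1.1]{hmx}. This proves (iii)
for large $M$.
\end{proof}

\subsection{The diagonal quotient}

In this subsection $F$ is a Calabi--Yau $d$-fold. A finite group $H$ acts
faithfully on it, and every conjugacy class of $H$ has at most $b$
elements. Let $L$ be an ample Cartier divisor on $V=F/H$, and write $L$
also for its pullback to $F$. Put
\[
 w=\eps_1(V,L),\qquad Z=(F\times F)/H,\qquad P=L_1+L_2 .
\]
Here $H$ acts diagonally, and $L_1,L_2$ are the pullbacks of $L$ by the
two projections $Z\to V$. If $D\sim_\QQ cL$ is effective on $F$ and $x$
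is very general, pushing $D$ forward to $V$ gives
\begin{equation}\label{eq:average}
 \sum_{g\in H}\mult_{gx}D\le|H|\,cw .
\end{equation}

\begin{lemma}\label{lem:count}
If $H'\le H$ has index at most $b$, then for $j\ge0$ and $k\ge1$,
\[
 \dim H^0\bigl(F_{\rm reg},S^j\Omega^1\otimes\mathcal O(kL)\bigr)^{H'}
 \le2(2bkw+1)^d\,\rk S^j\Omega^1 .
\]
\end{lemma}

\begin{proof}
For a nonzero space $U$ of invariant sections, let $\rho(U)$ be the rank
of the sheaf that it generates. Choose $U$ maximizing
$\nu=\dim U/\rho(U)$, and put $\rho=\rho(U)$. It suffices to show that
$\nu\le2(2bkw+1)^d$. Let $\mathcal F\subset S^j\Omega^1$ be the saturated
subsheaf of rank $\rho$ with $U\subset H^0(\mathcal F(kL))$.

A resolution of $F$ has pseudoeffective canonical class. On it, every
torsion-free quotient of a tensor power of $\Omega^1$ has pseudoeffective
determinant~\cite[Theorem~1.2]{cp}. Since $K_F\sim_\QQ0$, it follows that
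$\eta L-\det\mathcal F$ is $\QQ$-linearly equivalent to an effective
divisor on $F$ for every rational $\eta>0$.

Let $t\ge0$ be the largest integer with $t^d\le\nu/2$, and let $x$ be very
general. Vanishing to order $t$ at $x$ imposes at most $\rho t^d$
conditions on $U$. The resulting subspace $U'$ has dimension at least
$\nu\rho/2$, so $\rho(U')\ge\rho/2$ by maximality. Wedge $\rho$
generically independent sections of $U$, at least half of them in $U'$.
We get a nonzero section of $(\det\mathcal F)(\rho kL)$ of order at least
$t\rho/2$ at every point of $H'x$. Apply \eqref{eq:average} and let
$\eta\to0$. This gives $t\le2bkw$, and $\nu<2(t+1)^d$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:diagonal}
The ratio $\eps_{2d}(Z,P)/w$ is bounded in terms of $d$ and $b$.
\end{lemma}

\begin{proof}
Suppose that the ratio exceeds a large constant $C>1$. Then there are
integers $k\ge1/w$ and $m>Ckw$ such that $kP$ generates $m$-jets at a
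general point of $Z$. Put $R=\binom{m+2d}{2d}$. Choose an $R$-dimensional
space $U$ of $H$-invariant sections of $kP$ on
$F_{\rm reg}\times F_{\rm reg}$ that maps isomorphically to the $m$-jets
at a general point. The determinant of the bundle of $m$-jets of $kP$ is
$RkP$ plus a multiple of the canonical class. So the Wronskian of $U$
defines an effective divisor $D\sim_\QQ RkP$.

Fix $g\in H$. Its centralizer $H_g$ has index at most $b$ and preserves
the graph $\Gamma_g=\{(x,gx)\}$. Filter $U$ by the order of vanishing
along $\Gamma_g$. The $j$th graded piece embeds in the $H_g$-invariant
sections of $S^j\Omega^1\otimes\mathcal O(2kL)$. By
Lemma~\ref{lem:count}, the sections of order at least $3m$ have
codimension at most
\[
 2(4bkw+1)^d(3m)^d\le2(15b/C)^dm^{2d}.
\]
This is at most $R/2$ for large $C$, since $R\ge m^{2d}/(2d)!$. In a
suitable basis, half of the columns of the Wronskian then vanish to order
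$2m$ along $\Gamma_g$. Hence $\mult_{\Gamma_g}D\ge mR$ for every $g$.
Restrict $D$ to $\{x\}\times F$ for very general $x$. Then
\eqref{eq:average} gives $m\le kw$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cy}
Suppose that $q(F)=0$ and that neither $(F,L)$ nor $(V,L)$ has a gap. Then
$|H|$ is bounded in terms of $d$ and $b$.
\end{proposition}

\begin{proof}
\emph{A fibration of the product.}
Write $\asymp$ for equality up to bounded factors. By
\eqref{eq:minkowski} and the absence of gaps,
\[
 \eps_d(V,L)\asymp w,\qquad \eps_d(F,L)\asymp|H|^{1/d}w,\qquad
 P^{2d}\asymp|H|w^{2d}.
\]
Assume that $|H|$ is large. By Lemma~\ref{lem:diagonal} and
\eqref{eq:minkowski}, the pair $(Z,P)$ has a gap. Take the last one. All
later minima are bounded multiples of $w$. So the fibers $W$ given by
Lemma~\ref{lem:gap} have dimension $h>0$ and bounded $(P^h\cdot W)/w^h$.

A general fiber of the first projection $Z\to V$ is a copy of $(F,L)$.
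Let $e$ be the dimension of the general fiber of the restriction of this
projection to $W$. Since $W$ passes through a very general point,
\[
 P^h\cdot W\ge L_1^{h-e}L_2^e\cdot W
 \ge\eps_d(V,L)^{h-e}\eps_d(F,L)^e\asymp|H|^{e/d}w^h .
\]
Thus $e=0$. The same holds for the second projection.

The components over $W$ are the fibers of a rational fibration of
$F\times F$. They are neither uniruled nor of general type. Take the
relative Iitaka fibration, and let $\widehat F$ be a resolution of $F$.
We obtain a rational fibration
$f:X=\widehat F\times\widehat F\dashrightarrow T$ whose very general
fiber $W'$ has positive dimension and $\kappa(W')=0$. Both projections of
$W'$ are generically finite onto their images.

\emph{The fibration is a product.}
Resolve $f$ by $\mu:X'\to X$. Let $A$ be a general very ample divisor on
$T$, and put $\Lambda=\mu_*f^*A$. Then $\mu^*\Lambda=f^*A+E$ with $E$
effective and exceptional. The class $K_{X'}$ has an effective
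$\QQ$-representative containing every exceptional divisor, and it
restricts to $K_{W'}$. Therefore
$h^0(W',\mu^*\Lambda)=h^0(W',E)=1$, and the map $\phi_{|\Lambda|}$
contracts $W'$. Since $f$ factors through $\phi_{|\Lambda|}$, the variety
$W'$ is a component of a general fiber of $\phi_{|\Lambda|}$.

As $q(\widehat F)=0$, we have
$\Lambda\sim\operatorname{pr}_1^*\Lambda_1+\operatorname{pr}_2^*\Lambda_2$.
By the K\"unneth formula,
$\phi_{|\Lambda|}=\phi_{|\Lambda_1|}\times\phi_{|\Lambda_2|}$. So the
image of $W'$ in $X$ is a product $W_1\times W_2$. Both projections are
generically finite, so $W'$ is a point. This is a contradiction.
\end{proof}

\section{Torsion on abelian fibers}\label{sec:torsion}

An abelian variety over a complex function field is \emph{traceless} if it
contains no nonzero constant abelian subvariety. This section proves the
following bound, which controls the translations of an abelian fiber.

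\begin{theorem}\label{thm:torsion}
Let $B$ be a smooth complex projective variety with no dominant rational
map to a positive-dimensional variety of general type. If $A$ is a
traceless abelian variety of dimension $g$ over $\CC(B)$, then the order
of $A(\CC(B))_{\rm tors}$ is bounded in terms of $g$.
\end{theorem}

For a polarization $\Theta$ and an even integer $D$, we write $D\Theta$
for the $(D/2)$th power of the pullback of the Poincar\'e bundle by
$(1,\phi_\Theta)$.

\subsection{A determinant of theta functions}

\begin{proposition}\label{prop:theta}
For all positive integers $g,\sigma$ there is an even integer $D>0$ with
the following property. Let $C$ be a smooth projective curve, and let
$(A,\Theta)$ be a semistable principally polarized abelian variety of
dimension $g$ over $\CC(C)$. Let $h$ be the degree of its Hodge bundle,
and let $T\subset A(\CC(C))$ be a finite subgroup. Let $S\subset C$ be a
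nonempty finite set with $h\le\sigma|S|$. Assume that, at each $v\in S$ of
good reduction, $T$ specializes into a proper closed subgroup of $A_v$ of
degree at most $\sigma$. Then a nonzero section of $D\Theta$ vanishes
on~$T$.
\end{proposition}

\begin{proof}
Put $r=D^g=h^0(D\Theta)$. If the conclusion fails, there are
$P_1,\dots,P_r\in T$ for which the evaluation determinant $\Phi$ is
nonzero. We estimate its order of vanishing at each point of $C$.

\emph{The product formula.}
Locally on the locus of good reduction, write the fiber as
$\CC^g/(\tau\ZZ^g+\ZZ^g)$. Put $Q=\operatorname{Im}\tau$, and write
$Q[x]=x^tQx$. A torsion section is $P=\tau x+x'$ with constant
$x,x'\in\QQ^g$. For $a\in D^{-1}\ZZ^g/\ZZ^g$ set
\[
 \vartheta_a(P)=\sum_{m\in a+\ZZ^g}
 \exp\bigl(\pi iD\,\tau[m+x]+2\pi iD\,m^tx'\bigr).
\]
These are the values at $P$ of the standard theta basis of
$H^0(D\Theta)$, in a unitary frame for the canonical metric. That basis
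is orthogonal for the Haar probability measure, with squared norms
$\det(2DQ)^{-1/2}$. Hence
\[
 \|\Phi\|=\det(2DQ)^{r/4}\,\bigl|\det(\vartheta_a(P_i))\bigr|
\]
is a globally defined function, and the last determinant is locally
holomorphic.

Let $t$ be a local parameter at a point $v$ of bad reduction. In a
suitable symplectic basis, $\tau=(2\pi i)^{-1}N_v\log t+\tau_0(t)$. Here
$\tau_0$ is holomorphic, and $N_v\ne0$ is integral, symmetric and positive
semidefinite. For small $t_0$, the matrix $Q-(2\pi)^{-1}\log(t_0/|t|)N_v$
is harmonic on the disk $|t|\le t_0$ and positive definite on its
boundary. It is therefore uniformly positive definite on the disk. This
gives
\begin{equation}\label{eq:theta-order}
 |\vartheta_a(P)|=O\bigl(|t|^{Dq_v(a+x)/2}\bigr),\qquad
 q_v(y)=\min_{m\in\ZZ^g}N_v[m+y].
\end{equation}

Let $\lambda$ be the determinant of the Hodge bundle, and let $s$ be a
nonzero rational section of it. The frame $dz_1\wedge\dots\wedge dz_g$
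generates $\lambda$, also at the bad points, and its norm is a constant
times $(\det Q)^{1/2}$. So $\log\|\Phi\|-\frac r2\log\|s\|$ is harmonic
outside a finite set. By \eqref{eq:theta-order} and B\^ocher's theorem,
its singularities are logarithmic. Their coefficients sum to zero.
Therefore
\begin{equation}\label{eq:product}
 \sum_{v\in C}o_v=\frac{rh}2,\qquad\text{where }
 o_v=\lim_{t\to0}\frac{\log\|\Phi\|}{\log|t|}\ge0 .
\end{equation}

\emph{Points of bad reduction.}
Let $\mu_v=N_v[u]$ be the least positive value of $N_v$ on $\ZZ^g$. A
point $P=\tau x+x'$ of $T$ is invariant under the monodromy
$\tau\mapsto\tau+N_v$, so $N_vx\in\ZZ^g$. The Cauchy--Schwarz inequality
now gives
\[
 q_v(a+x)\ge\operatorname{dist}(u^tN_va,\ZZ)^2/\mu_v .
\]
If $D>\mu_v$, the homomorphism $a\mapsto u^tN_va\in\RR/\ZZ$ is nonzero at
$a=u/D$. Since
$\operatorname{dist}(y,\ZZ)^2\ge(1-\cos2\pi y)/20$, the squared distance
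has average at least $1/20$ over $a$. By \eqref{eq:theta-order},
\begin{equation}\label{eq:bad-order}
 o_v\ge Dr/(40\mu_v)\qquad\text{if }D>\mu_v .
\end{equation}

Most $\mu_v$ are small. Indeed, there is a weight $k=k(g)$ in which the
cusp forms for $\operatorname{Sp}_{2g}(\ZZ)$ have no common zero on the
Siegel half-space. One of them gives a nonzero section of $\lambda^k$.
Its order at $v$ is at least the minimum of $\tr(RN_v)$ over positive
definite half-integral matrices $R$. Write $N_v=\operatorname{diag}(N',0)$
with $N'$ positive definite of size $e$. The arithmetic-geometric mean
inequality and Minkowski's theorem give
$\tr(RN_v)\ge\frac e2(\det N')^{1/e}\ge\mu_v/2$. Hence
$\sum\mu_v\le2kh$, and at most half of the points of $S$ are bad with
$\mu_v>4k\sigma$. At the other bad points, \eqref{eq:bad-order} gives
$o_v\ge2\sigma r$ as soon as $D\ge320k\sigma^2$.

\emph{Points of good reduction.}
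Let $v\in S$ be such a point, and let $Z\subsetneq A_v$ be the given
subgroup. Let $\mathcal I$ be its ideal in the abelian scheme over
$\mathcal O_{C,v}$. The conormal bundle of $Z$ is an extension of trivial
bundles and has rank at most $g+1$. So $\mathcal O/\mathcal I^j$ is
filtered by at most $j^{g+1}$ copies of $\mathcal O_Z$. Also
$h^0(Z,D\Theta)\le\sigma D^{g-1}$. The sections of $D\Theta$ form a free
$\mathcal O_{C,v}$-module of rank $r$, and those lying in $\mathcal I^j$
form a submodule of colength at most $\sigma j^{g+1}D^{g-1}$. A section
in this submodule vanishes to order $j$ at $v$ on each $P_i$. Thus
\[
 o_v\ge jr-\sigma j^{g+1}D^{g-1}.
\]
For $j=2\sigma+1$ and $D\ge\sigma j^{g+1}$ we again get
$o_v\ge2\sigma r$.

With $D$ this large, $\sum o_v\ge\sigma r|S|>rh/2$. This contradicts
\eqref{eq:product}.
\end{proof}

The next lemma is a standard zero estimate.

\begin{lemma}\label{lem:zero}
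Let $A$ be an abelian variety of dimension $g$ over a field $K$ of
characteristic zero. Let $T\subset A(K)$ be a subgroup contained in an
effective ample divisor $\Lambda$. Then $T$ lies in a proper closed
subgroup $\Sigma$, defined over $K$, with
$\Lambda^{\dim\Sigma}\cdot\Sigma\le\Lambda^g$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of effective divisors over $\overline K$ that
contain $T$ and are numerically equivalent to $\Lambda$. Their
intersection $\Sigma$ is defined over $K$. Let $E\in\mathcal D$. For
$P\in T$ the translate $E-P$ belongs to $\mathcal D$, so
$\Sigma+T\subset E$. For $x\in\Sigma$ we then have $E-x\in\mathcal D$, so
$\Sigma+x\subset E$. Thus $\Sigma$ is a closed subsemigroup, hence a
subgroup. Now start with the cycle $A$, and repeatedly intersect each
component of dimension greater than $\dim\Sigma$ with a member of
$\mathcal D$ not containing it. The result is an effective cycle of
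dimension $\dim\Sigma$ and degree $\Lambda^g$ that contains $\Sigma$.
\end{proof}

\subsection{Bases of higher dimension}

\begin{proposition}\label{prop:torsion-base}
Theorem~\ref{thm:torsion} holds if $B$ is rationally connected or if
$\kappa(B)=0$.
\end{proposition}

\begin{proof}
By Zarhin's trick, $(A\times A^\vee)^4$ is principally polarized, and it
is traceless. So it suffices to bound the finite subgroups
$T\subset A(\CC(B))$ in terms of $g$ and the degree $\delta$ of a
polarization $\Theta$. We do this by induction on $g$.

\emph{Isotrivial families.}
Suppose that the moduli map is constant. Then $A$ is the twist of a
complex abelian variety $A_0$ by a finite group $\Gamma\subset\Aut(A_0)$,
and $T\subset A_0^\Gamma$. The order of $\Gamma$ is bounded by
Minkowski's theorem. As $A$ is traceless, $A_0^\Gamma$ is finite. So the
endomorphism $\sum_{\gamma\in\Gamma}\gamma$ is zero, and $|\Gamma|$ kills
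$T$. From now on the moduli map is nonconstant.

\emph{A test curve.}
We choose a smooth projective curve $C\to B$ through a general point,
along which the moduli map is nonconstant. Let $S_0\subset C$ be the set
of points with nontrivial local monodromy. We also choose a vector bundle
$\mathcal W$ on $C$ with $\mu_{\max}(\mathcal W)\le|S_0|$.

If $B$ is rationally connected, take a rational curve through two general
points, and put $\mathcal W=\Omega^1_{\PP^1}(\log S_0)$. If $\kappa(B)=0$,
replace $B$ by a terminal model with $K_B\sim_\QQ0$. Let $\Delta$ be the
union of the prime divisors with nontrivial local monodromy. Outside
$\Delta$ and a set of codimension two, $A$ extends to an abelian scheme.
Take a general complete intersection curve $C$ of high degree, so that
$S_0=C\cap\Delta$. Put $\mathcal W=\Omega^1_B(\log\Delta)|_C$. The bundle
$\Omega^1_B|_C$ is nef by Miyaoka's theorem~\cite{miyaoka}. Hence
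$\mathcal W$ is nef of degree $|S_0|$, which gives the slope bound.

Let $\nu:C'\to C$ be the cover that trivializes $A[3\delta]$. It has
bounded degree, and $A$ is semistable over $C'$. The Hodge bundle
$\mathcal E$ on $C'$ is nef of degree $h>0$. The logarithmic
Kodaira--Spencer map is a morphism
$\mathcal E\to\mathcal E^\vee\otimes\nu^*\mathcal W$. In the second case
it is restricted from the corresponding cover of $B$. Subsheaves of its
kernel have degree at most zero~\cite{zuo}. So it is nonzero on the
maximal destabilizing subsheaf of $\mathcal E$, and
\[
 0<h/g\le\mu_{\max}(\mathcal E^\vee)+\mu_{\max}(\nu^*\mathcal W)
 \le|S_0|\deg\nu .
\]

\emph{A divisor through $T$.}
Over $C'$ there is an isogeny $A\to A'$ under which $\Theta$ is the
pullback of a principal polarization. It does not change $h$. Put
$S=\nu^{-1}(S_0)$. Suppose that $v\in S$ is a point of good reduction.
The monodromy at $\nu(v)$ is then a nontrivial automorphism of
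$(A_v,\Theta)$, and it fixes the specialization of $T$. Its fixed
subgroup has bounded degree. Indeed, this degree depends only on the
action on the polarized lattice, whose automorphism group has finitely
many conjugacy classes of elements of finite order.

Proposition~\ref{prop:theta} therefore applies to $A'$ with bounded
$\sigma$. Pulling back, we find a bounded $D$ for which evaluation of
$H^0(D\Theta)$ on $T$ is not injective along $C$. This is a closed
condition on the base, and $C$ passes through a general point. So it
holds over $\CC(B)$. By Lemma~\ref{lem:zero}, a subgroup of bounded index
in $T$ lies in a proper abelian subvariety of bounded degree. That
subvariety is traceless, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $N(g)$ be a nondecreasing bound in
Proposition~\ref{prop:torsion-base}. We prove the bound $N(g)^g$ by
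induction on $\dim B$. If $B$ is a point, then $A=0$. Otherwise the
maximal rationally connected fibration or the Iitaka fibration gives
$B\dashrightarrow B_1$ with positive-dimensional fibers that are
rationally connected or have $\kappa=0$.

Put $K=\CC(B)$ and $K_1=\CC(B_1)$. Let $A_1$ be the $K/K_1$-trace of $A$,
so that $A_{1,K}\subset A$. The quotient $A/A_{1,K}$ is traceless on the
geometric generic fiber of $B\dashrightarrow B_1$
\cite[Section~6]{conrad}. It has at most $N(g)$ rational torsion points,
and it is zero if $\dim A_1=g$. Moreover
$A_1(K)_{\rm tors}=A_1(K_1)_{\rm tors}$, because $K_1$ is algebraically
closed in $K$. The induction hypothesis for $A_1$ over $B_1$ completes
the proof.
\end{proof}

\section{Special varieties with quotients of large class}\label{sec:examples}

We now construct the varieties of Theorem~\ref{thm:main}(ii). This section
does not use the previous two.

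\subsection{Fibrations without multiple fibers}

\begin{definition}
A dominant morphism $f:X'\to X$ of smooth quasi-projective varieties
\emph{has no multiple fibers} if it is smooth at some point above the
generic point of each prime divisor of $X$.
\end{definition}

The following lemma is an instance of Campana's
theory~\cite{campana2011}. We give a direct proof.

\begin{lemma}\label{lem:special}
Suppose that $f:X'\to X$ has no multiple fibers, and that its general
fiber is $\CC^*$ or a smooth projective curve of genus one. If $X$ is
special, so is $X'$.
\end{lemma}

\begin{proof}
Extend $f$ to compactifications $(\overline X',D')\to(\overline X,D)$ with
simple normal crossing boundaries. Suppose that a line bundle
$\mathcal L\subset\Omega^k_{\overline X'}(\log D')$ has Iitaka dimension
$k\ge1$. Choose algebraically independent ratios $g_i=s_i/s_0$,
$1\le i\le k$, of sections of some $\mathcal L^m$. On a generically
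finite cover, the $m$th roots of the $s_i$ are logarithmic forms, hence
closed. It follows, as in Bogomolov's argument, that $\mathcal L$ is
generically spanned by $\omega=dg_1\wedge\dots\wedge dg_k$.

On a general compact fiber $\overline F$, the bundle
$\Omega^k_{\overline X'}(\log D')$ is an iterated extension of trivial
line bundles. So $\deg\mathcal L|_{\overline F}\le0$, and the $g_i$ lie in
$\CC(X)$. A section of $\mathcal L^m$ has the form
$\varphi\,\omega^{\otimes m}$. Since $\omega$ has no zero along
$\overline F$, the function $\varphi$ is regular on $\overline F$. Thus
$\varphi\in\CC(X)$, and the section is the pullback of a rational tensor
on $\overline X$.

Every prime divisor of $\overline X$ is dominated by a prime divisor of
$\overline X'$ at whose generic point $f^*\Omega^1_{\overline X}(\log D)$
is a subbundle of $\Omega^1_{\overline X'}(\log D')$. For divisors meeting
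$X$ this is the hypothesis. For components of $D$ it follows from
$d\log(ut^e)=e\,dt/t+du/u$. Our rational tensors are therefore regular
logarithmic tensors in codimension one, and hence everywhere. So the
saturated line spanned by $\omega$ in $\Omega^k_{\overline X}(\log D)$ has
Iitaka dimension $k$. This contradicts the specialness of $X$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $X$ be smooth, connected and quasi-projective. Suppose that
$\alpha\in\Br(X)$ vanishes on a connected cyclic \'etale cover of prime
degree $p$. Then there is a projective morphism $X'\to X$ from a smooth
variety such that $\alpha|_{X'}=0$, the general fiber is a curve of genus
one, and there are no multiple fibers.
\end{proposition}

\begin{proof}
The Brauer group of a smooth variety embeds in that of its function field.
Put $K=\CC(X)$. We may assume that $\alpha\ne0$, since otherwise a product
works. Below, $v$ ranges over the valuations of the prime divisors of $X$.

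\emph{A presentation of the symbol.}
The cover has function field $K(s^{1/p})$, and $p\mid v(s)$ for all $v$.
The class $\alpha$ is a symbol $(x,s)_p$. Let $\Sigma$ be the finite set
of $v$ with $p\nmid v(x)$. After multiplying $x$ by a $p$th power, we have
$v(x)>0$ for $v\in\Sigma$. At these $v$ the residue of $\alpha$ vanishes,
so $s$ is a $p$th power in the completion. By weak approximation there is
$z\in sK^{*p}$ with
\[
 v(1-z)\ge v(x)\ \text{ for }v\in\Sigma,\qquad
 v(z)>0\ \text{ at all other zeros }v\text{ of }x .
\]
Put $y=(1-z)/x$, so that $\alpha=(x,1-xy)_p$. We claim that
\begin{equation}\label{eq:divisible}
 m_v:=\min\{0,v(x),v(y)\}\in p\ZZ\qquad\text{for all }v .
\end{equation}
For $v\in\Sigma$ we have $m_v=0$. Let $v\notin\Sigma$. If $v(1-z)\le0$,
then $v(1-z)$ equals $0$ or $v(z)$, so $p$ divides both $v(x)$ and $v(y)$.
If $v(1-z)>0$, then $v(x)\le0$ and $v(y)>0$, so $m_v=v(x)$. This proves
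\eqref{eq:divisible}.

Let $c$ be a general polynomial of degree three, and put
\[
 h=\frac{c(x,y)}{1-xy}\in K .
\]
At the finitely many $v$ with $m_v<0$ or $v(z)\ne0$, the generality of $c$
gives $v(h)=3m_v-v(z)$. Elsewhere $v(h)\ge0$. So every pole of $h$ on $X$
has order divisible by $p$.

\emph{A rational elliptic surface.}
Since $\alpha\ne0$, Tsen's theorem shows that $x$ and $y$ are
algebraically independent. Regard them as coordinates on
$\mathbb A^2\subset\PP^2$. The function $h$ defines the pencil spanned by
a general cubic and by the union of the conic $xy=1$ with the line at
infinity. Blow up its nine base points. We get an elliptic surface
$h:\mathcal E\to\PP^1$ with a fiber of type $I_2$ over $\infty$. The
complement of that fiber is the union of $U=\{xy\ne1\}\subset\mathbb A^2$
and nine disjoint affine lines, which are sections.

The symbol $\beta=(x,1-xy)_p$ is unramified on $U$, because $1-xy=1$ along
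$x=0$. Its residues along the nine lines lie in
$H^1(\mathbb A^1,\ZZ/p)=0$. So $\beta\in\Br(h^{-1}(\mathbb A^1))$. Choose
one section as the origin. For every field $k\supset\CC(h)$ this gives a
functorial decomposition
$\Br(\mathcal E_k)=\Br(k)\oplus H^1(k,\mathcal E)$. As
$\Br(\CC(h))=0$, the class $\beta$ corresponds to a torsor $T$ over
$\CC(h)$ of order dividing $p$. Thus
\begin{equation}\label{eq:torsor}
 \beta|_{\mathcal E_k}=0\iff T(k)\ne\emptyset .
\end{equation}

For $a\in\CC$, the Brauer group of the restriction of $\mathcal E$ to
$\CC[[h-a]]$ vanishes~\cite[Section~3]{brauer}. Hence $T$ has a point over
$\CC((h-a))$. Over $k=\CC((1/h))$, the curve $\mathcal E$ is a Tate curve.
Its uniformization embeds $H^1(k,\mathcal E)$ in
$H^2(k,\ZZ)=\Hom(\Gal(\overline k/k),\QQ/\ZZ)$, compatibly with finite
extensions of $k$. Hence $T$ has a point over $\CC((h^{-1/p}))$.

\emph{The fibration over $X$.}
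Let $X'$ be a smooth variety, projective over $X$, with generic fiber
$T_K$. The point $(x,y)\in\mathcal E(K)$ pulls $\beta$ back to $\alpha$.
So \eqref{eq:torsor}, with $k=\CC(X')$, gives $\alpha|_{X'}=0$.

Let $K_v$ be the fraction field of the completed strict henselization at
$v$. If $v(h)<0$, then $p\mid v(h)$, so $K_v$ contains
$\CC((h^{-1/p}))$. If $h$ has a constant residue $a$, then $K_v$ contains
$\CC((h-a))$. If its residue is nonconstant, Hensel's lemma shows that
$K_v$ contains an algebraic closure of $\CC(h)$. In every case
$T(K_v)\ne\emptyset$. By properness, such a point extends to a section
over the valuation ring. Since $X'$ is regular, that section lies in the
smooth locus of $X'\to X$. So there are no multiple fibers.
\end{proof}

\subsection{The tower of central extensions}

For $1\le c\le p$, let
\[
 G_c=\bigl(\mathbb F_p[u]/(u^c)\bigr)\rtimes\ZZ/p,
\]
where a generator of $\ZZ/p$ acts as multiplication by $1+u$. This is a
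$p$-group of class exactly $c$. For $c<p$, the kernel of
$G_{c+1}\to G_c$ is central of order $p$ and lies in the commutator
subgroup. This extension splits over the subgroup $\mathbb F_p[u]/(u^c)$.

\begin{theorem}\label{thm:examples}
For every prime $p$ and $1\le c\le p$ there is a smooth special
quasi-projective variety $X_c$ of dimension $\max\{1,2c-2\}$ with a
surjection $\pi_1(X_c)\to G_c$.
\end{theorem}

\begin{proof}
As $G_1=(\ZZ/p)^2$, we can take an elliptic curve for $X_1$. Suppose that
$X_c$ has been constructed and $c<p$. Pull the class of the extension
$G_{c+1}\to G_c$ back to $a\in H^2(X_c,\ZZ/p)$. It vanishes on the cyclic
cover defined by $G_c\to\ZZ/p$. So does its image $\alpha\in\Br(X_c)$
under the Kummer map.

If $c=1$, then $\alpha=0$ and we put $X'=X_1$. Otherwise let $X'\to X_c$
be given by Proposition~\ref{prop:split}. By the Kummer sequence,
$a|_{X'}$ is the Chern class modulo $p$ of an algebraic line bundle. Let
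$X_{c+1}$ be the complement of its zero section. It has the required
dimension, and it is special by Lemma~\ref{lem:special}.

The map $\pi_1(X_{c+1})\to\pi_1(X_c)$ is onto, since the general fibers
are connected. The class $a$ vanishes on $X_{c+1}$, so
$\pi_1(X_{c+1})\to G_c$ lifts to $G_{c+1}$. The lift is onto, because the
kernel of $G_{c+1}\to G_c$ lies in the Frattini subgroup.
\end{proof}

\section{Finite birational groups and the proof of the main theorem}\label{sec:main}

We treat rationally connected fibers, combine them with
Sections~\ref{sec:cy} and~\ref{sec:torsion} to prove
Theorem~\ref{thm:finite}, and then return to fundamental groups. For a
$G$-equivariant rational fibration with generic fiber $F$, we write $G_F$
for the kernel of the action on the base. Weak specialness passes to
connected finite \'etale covers and to targets of dominant rational maps.

\subsection{Rationally connected fibers}

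The next proposition is a relative form of the theorem of
Prokhorov--Shramov. Guld~\cite{guld} studies the case in which the action
on the base is abelian.

\begin{proposition}\label{prop:rc}
Let $G\subset\Bir(Y)$ be finite, and let $Y\dashrightarrow B$ be an
equivariant rational fibration with rationally connected fibers of
dimension $d$. Then there are subgroups $G_1\le G$ and
$I\le G_1\cap G_F$, of index bounded in terms of $d$, such that
$G_1\cap G_F$ is central in $G_1$ and $I$ is generated by $d$ elements.
\end{proposition}

\begin{proof}
Put $K=\CC(B)$ and $E=\CC(Y)$. We first prove the following by induction
on $d$.
\begin{quote}
$(*)$ There is a valuation of $E$, trivial on $K$ and with value group
isomorphic to $\ZZ^d$, whose residue field has bounded degree over $K$ and
whose $G$-orbit has bounded size.
\end{quote}

\emph{Reduction to Fano fibers.}
The case $d=0$ is trivial. For $d>0$, the equivariant minimal model
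program over $B$ ends with a Mori fiber space~\cite{bchm,ps}. This gives a
$G$-stable field $K\subset K'\subsetneq E$ such that $E$ is the function
field of a terminal Fano variety over $K'$ on which $G$ acts.

Suppose that $K'\ne K$. The induction hypothesis gives valuations for
$K'/K$ and for $E/K'$. Extend the first one to the residue field of the
second, which is possible in a bounded number of ways. The composite
valuation satisfies $(*)$. So we may assume that the generic fiber $F$ is
a terminal Fano variety.

\emph{A point with bounded orbit.}
Terminal Fano $d$-folds form a bounded family~\cite{birkar}. Functorial
resolution commutes with field automorphisms, and it can be performed in
families after stratifying the base. So $F$ has an equivariant resolution
$\widehat F$ with a linearized very ample line bundle of bounded degree.
This bundle is a combination of $K_F$ and the exceptional divisors. Let
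$\widehat F\subset\PP$ be the corresponding embedding.

By~\cite[Theorem~4.2]{ps}, a subgroup of $G_F$ of bounded index fixes a
geometric point of $\widehat F$. It acts faithfully on the tangent space.
By Jordan's theorem, some abelian subgroup $A'\le G_F$ of bounded index
$j$, generated by $d$ elements, fixes that point. Let $A$ be generated by
the $j!$th powers of the elements of $G_F$. Then $A\subset A'$, the group
$A$ is normal in $G$, and $e=[G_F:A]$ is bounded.

The fixed locus $\PP^A$ is a disjoint union of linear subspaces. The set
$Z=\widehat F\cap\PP^A$ is nonempty and $G$-stable, and it has bounded
degree. The anticanonical bundle $\mathcal M$ of $\PP^A$ is
$G/A$-linearized. Taking norms shows that the $G_F$-invariant sections of
$\mathcal M^e$ have no common zero. By Galois descent, they are spanned
over $K$ by $G$-invariant sections. Cut $Z$ by $\dim Z$ general
$G$-invariant sections. We find a closed point $x\in\widehat F$ of bounded
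degree with bounded orbit.

Blowing up $x$ gives a discrete valuation of $E$. Its residue field is the
function field of $\PP^{d-1}$ over $K(x)$. Apply the induction hypothesis
to this field and the stabilizer of $x$, and compose the two valuations.
This proves $(*)$.

\emph{Inertia is central.}
Let $G_0$ be the stabilizer of a valuation $v$ as in $(*)$, and let $I$ be
the kernel of its action on the residue field. Then $I$ has bounded index
in $H=G_0\cap G_F$. As the residue characteristic is zero, the map
\[
 I\longrightarrow\Hom(\ZZ^d,\CC^*),\qquad
 a\longmapsto\bigl(v(f)\mapsto\text{the residue of }a(f)/f\bigr)
\]
is injective. It is $G_0$-equivariant. The finite group $G_0$ acts
trivially on $\CC^*$ and on the ordered value group. Hence $I$ is central
in $G_0$ and is generated by $d$ elements. The automorphisms of $H$ that
are trivial on $I$ and on $H/I$ form the group $\Hom(H/I,I)$, which has
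bounded order. So the centralizer $G_1$ of $H$ in $G_0$ has bounded index.
\end{proof}

\subsection{The minimal fibration}

\begin{proposition}\label{prop:minimal}
Let $Y$ be weakly special, not uniruled, and of dimension $n\ge1$. Let
$G\subset\Bir(Y)$ be finite and solvable. Then there is an equivariant
rational fibration $Y\dashrightarrow B$, with $\dim B<n$, for which one of
the following holds.
\begin{enumerate}
\item The order of $G_F$ is bounded in terms of $n$.
\item The generic fiber is birational to a torsor under an abelian variety
that is not traceless.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the equivariant rational fibrations whose geometric generic fiber
$F$ has positive dimension and is not of general type. The map to a point
is one of them. Choose one with $\dim F$ minimal, and put $K=\CC(B)$.

Let $\Sigma$ be the group of automorphisms of
$\CC(Y)\otimes_K\overline K$ that extend elements of $G$. It contains
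$\Gal(\overline K/K)$ with finite index, and it contains $G_F$ as a normal
subgroup. By Galois descent, a $\Sigma$-invariant rational fibration of
$F$ comes from a $G$-equivariant one of $Y$. So $F$ has no
$\Sigma$-invariant rational fibration whose fibers have smaller positive
dimension and are not of general type. As $F$ is not uniruled, its Iitaka
fibration shows that $\kappa(F)=0$.

\emph{Positive irregularity.}
Suppose that $q(F)>0$. The Albanese map of $F$ is a
fibration~\cite{kawamata}. If its fibers had positive dimension, they
would be of general type by minimality, and~\cite{kollar} would give
$\kappa(F)>0$. So the generic fiber is birational to a torsor under an
abelian variety $A$ over $K$. The image of $G_F$ in $\Aut(A)$ has bounded
order by Minkowski's theorem, and the kernel lies in $A(K)_{\rm tors}$. If
$A$ is traceless, Theorem~\ref{thm:torsion} gives~(i). Otherwise (ii)
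holds.

\emph{Irregularity zero.}
Suppose that $q(F)=0$. Birational maps between terminal minimal models are
isomorphisms in codimension one. So $\Sigma$ permutes the prime divisors
of a $\QQ$-factorial minimal model of $F$, with finite orbits. The sum of
the orbit of an effective ample divisor is an invariant big divisor.
Replace $F$ by the ample model of this divisor, which exists
by~\cite{bchm}. Now $F$ is Calabi--Yau, and $\Sigma$ acts on it preserving
an ample divisor $L$.

Let $H$ be a characteristic subgroup of $G_F$. Then $\Sigma$ acts on
$F/H$, and a multiple of $L$ descends to it. By Lemma~\ref{lem:gap} and
minimality, neither $(F,L)$ nor $(F/H,L)$ has a gap. If the conjugacy
classes of $H$ have at most $b$ elements, Proposition~\ref{prop:cy} thus
bounds $|H|$ in terms of $n$ and $b$.

Let $\Phi$ be the Fitting subgroup of $G_F$. Apply Thompson's critical
subgroup theorem~\cite[Theorem~5.3.11]{gorenstein} to its Sylow subgroups.
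This gives a characteristic subgroup $C\le\Phi$ of class at most two whose
centralizer in $\Phi$ is $Z(C)$. Taking $H=Z(C)$ bounds $|Z(C)|$. The
conjugacy classes of $C$ have at most $|Z(C)|$ elements, so taking $H=C$
bounds $|C|$. Finally, $\Phi/Z(C)$ embeds in $\Aut(C)$, and $G_F/Z(\Phi)$
embeds in $\Aut(\Phi)$ because $G_F$ is solvable. This proves~(i).
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:solvable}
Theorem~\ref{thm:finite} holds for finite solvable groups $G$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may replace $G$
by a subgroup of bounded index.

\emph{Uniruled varieties.}
Let $Y\dashrightarrow B$ be the maximal rationally connected fibration,
with fibers of dimension $d\ge1$. Its base is weakly special and not
uniruled~\cite{ghs}. By Proposition~\ref{prop:rc} we may assume that $G_F$
is central and has a subgroup $I$ of bounded index with $d$ generators.
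By induction, $G/G_F$ has a subgroup of bounded index with $2(n-d)$
generators and of class at most $\lceil(n-1)/2\rceil=\lfloor n/2\rfloor$.
Lifts of these generators, together with $I$, generate the required
subgroup of $G$.

From now on $Y$ is not uniruled. Put
$c=\lceil n/2\rceil=\lfloor(n-1)/2\rfloor+1$, and apply
Proposition~\ref{prop:minimal}.

\emph{A bounded kernel.}
In case (i) we pass to the centralizer of $G_F$, so that $G_F$ becomes
central, of bounded order $e$. By induction, $G/G_F$ has a subgroup of
bounded index and class at most $c$ with $r\le2n$ generators. Let
$N_1$ be generated by lifts $g_1,\dots,g_r$ of them. On $N_1$, the
commutator of length $c+1$ is multiplicative in each variable and takes
values in $G_F$. Hence $N=\langle g_1^e,\dots,g_r^e\rangle$ has class at
most $c$. In the free nilpotent group of rank $r$ and class $c+1$, the
$e$th powers of the generators generate a subgroup of finite index. So
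$[N_1:N]$ is bounded.

\emph{A constant abelian subvariety.}
In case (ii), let $A_0\ne0$ be the largest constant abelian subvariety of
the abelian variety $A$ acting on the generic fiber. The group $G$ acts on
$A_0$ through a quotient of bounded order, so we may assume that it acts
trivially. Spread the torsor out over a $G$-stable open subset of $B$.
This gives a smooth model $Y^\circ$ of $Y$ with commuting actions of $G$
and $A_0$, the second one free.

The torsor has finite order, and $A_0$ is an isogeny factor of $A$. After
shrinking, there is therefore a morphism $\psi:Y^\circ\to A_0$ with
\[
 \psi(y+a)=\psi(y)+ma\qquad(a\in A_0)
\]
for some $m\ge1$. Replacing $\psi$ by $\sum_{g\in G}\psi\circ g$ makes it
$G$-invariant. Let $Y'$ be a component of $\psi^{-1}(0)$. The action map
$A_0\times Y'\to Y^\circ$ is a component of the pullback by $\psi$ of
multiplication by $m$. Since $\psi$ extends to a smooth compactification
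of $Y^\circ$, so does this \'etale cover. Hence a smooth compactification
of $Y'$ is weakly special, and $A_0+Y'=Y^\circ$.

Let $G'$ be the stabilizer of $Y'$ in $A_0G\subset\Aut(Y^\circ)$. It lies
in $A_0[m]G$, so it is finite and solvable. Since $A_0+Y'=Y^\circ$, it
acts faithfully on $Y'$. For the same reason $A_0[m]$ permutes the
components of $\psi^{-1}(0)$ transitively, and so $A_0G'=A_0G$.

By induction, $G'$ has a subgroup $N'$ of bounded index and class at most
$c$, with $2(n-\dim A_0)$ generators. Put $N=G\cap A_0N'$. Then
$[G:N]\le[G':N']$, and $N$ has class at most $c$ because $A_0$ is central.
It is an extension of a quotient of $N'$ by a finite subgroup of $A_0$.
Thus it is generated by $2n$ elements.
\end{proof}

The passage to arbitrary finite groups is of the kind used
in~\cite{cps}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G\subset\Bir(Y)$ be finite, and let $R$ be its solvable radical. By
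Proposition~\ref{prop:solvable}, it suffices to bound $[G:R]$. The same
proposition bounds the index of the Fitting subgroup in every solvable
subgroup of $G$. This bound extends to every solvable section $H/H_0$.
Indeed, a minimal subgroup of $H$ mapping onto $H/H_0$ meets $H_0$ inside
its Frattini subgroup, so it is solvable.

Consider a nonabelian simple section of $G$. If it is alternating, its
degree is bounded, since otherwise it contains
$\mathbb F_q\rtimes(\mathbb F_q^*)^2$ for a large prime $q$. If it is of
Lie type, its rank is bounded, since otherwise its Weyl group has a large
alternating section. The size of its field is then bounded too, because
the Fitting subgroup of a Borel subgroup is its unipotent radical. By the
classification, these simple sections have bounded order.

The socle of $G/R$ is a product of $k$ such groups. Each factor contains a
minimal nonnilpotent subgroup, which is solvable by Schmidt's theorem. In
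the product of these subgroups, the Fitting subgroup has index at least
$2^k$. So $k$ is bounded. Since $G/R$ embeds in the automorphism group of
its socle, its order is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Put $\Gamma=\pi_1(X)$. It is finitely generated, and
by~\cite[Theorem~1.1]{jiangli} it has a finite-index nilpotent subgroup of
class at most two. In particular it is residually finite. Choose a cofinal
decreasing sequence of normal subgroups $\Gamma_i$ of finite index.

The group $\Gamma/\Gamma_i$ acts faithfully on a finite \'etale cover of
$X$. Let $Y_i$ be a smooth projective compactification of that cover. All
connected finite \'etale covers of $X$ are
special~\cite[Proposition~10.11]{campana2011}, so none of them dominates a
positive-dimensional variety of general type. Hence $Y_i$ is weakly
special. Let $N_i\le\Gamma$ be the inverse image of the subgroup of
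$\Gamma/\Gamma_i$ given by Theorem~\ref{thm:finite}.

There are only finitely many subgroups of $\Gamma$ of index at most
$J(n)$. After passing to a subsequence, all $N_i$ equal one subgroup $N$.
By residual finiteness, $N$ is nilpotent of class at most
$\lfloor n/2\rfloor+1$. Every finite quotient of $N$ is generated by $2n$
elements. The same then holds for $N/[N,N]$, and hence for the nilpotent
group $N$.

The torsion subgroup of $N$ is finite. The quotient by it is torsion-free
nilpotent, and it has a finite-index subgroup of class at most two. The
two have the same Malcev completion, so the quotient itself has class at
most two. Thus $[N,[N,N]]$ is finite.

(ii) Put $c=\lfloor n/2\rfloor+1$, and let $X_c$ be given by
Theorem~\ref{thm:examples}. Let $X$ be whichever of $X_c$ and
$X_c\times\CC^*$ has dimension $n$. It is special by
Lemma~\ref{lem:special}. A subgroup of $\pi_1(X)$ of index less than $p$
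maps onto the $p$-group $G_c$. It therefore cannot be nilpotent of class
less than $c$.
\end{proof}

\end{document}
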